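# A Kronecker theorem for linear maps on rational quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a linear map to take a dense set of values at the integer points of a rational quadric. It applies in all dimensions and to every kernel other than a hyperbolic plane. For hyperbolic planes we prove that no algebraic criterion exists. This settles the questions left by Sargent on the necessity of the hypotheses of his density theorem. The proof replaces the usual classification of intermediate subgroups by a theorem on the invariants of groups generated by nilpotent operators of rank two.

## 1. Introduction

Let $Q(x)=\langle x,x\rangle$ be a nondegenerate quadratic form on $\mathbb R^d$, $d\ge3$. Let $M=(L_1,\dots,L_s):\mathbb R^d\to\mathbb R^s$ be a surjective linear map, and put $W=\ker M$. If $Q$ is rational and $a\in\mathbb Q$, let $X_{\mathbb Z},X_{\mathbb R},X_{\mathbb C}$ be the sets of integer, real and complex solutions of $Q(x)=a$.

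### Previous results

Sargent [S1, Theorem 1.2] proved that if $X_{\mathbb Z}$ is infinite, then $M(X_{\mathbb Z})$ is dense in $\mathbb R^s$ provided that:

* **(S1)** $d>2s$ and $\operatorname{rank}Q|_W>2$;
* **(S2)** $Q|_W$ is indefinite;
* **(S3)** no nontrivial real linear combination of the $L_i$ is rational.

He remarked that there was no reason to expect $d>2s$ to be necessary. He considered the rank condition probably necessary but had no counterexample, and he suggested that (S2) might be too strong.

To my knowledge this is still the best density theorem for an individual map $M$. Later work gives asymptotic counts [S2], an $S$-arithmetic variant for small values [L], and quantitative results for almost every $M$ [GGN, KY].

### New results

Call $W$ **admissible** if it contains a two-dimensional subspace on which $Q$ is degenerate. Call $W$ a **hyperbolic plane** if $\dim W=2$ and $Q|_W$ has signature $(1,1)$.

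If $\dim W\ge3$ and $0\ne w\in W$ is isotropic, then $W\cap w^\perp$ contains a plane through $w$, and this plane is degenerate. So $W$ is admissible unless it is definite (including $W=0$), an isotropic line, or a hyperbolic plane.

Let $\mathcal S$ be the $\mathbb Q$-vector space of quadratic forms **with rational coefficients** that can be written as
$$\lambda Q+\psi(L_1,\dots,L_s),$$
where $\lambda\in\mathbb R$ and $\psi$ is a real quadratic form on $\mathbb R^s$.

**Theorem A.** *Let $Q$ be rational, let $s\ge1$, and suppose that $X_{\mathbb Z}$ contains a nonzero point. Suppose that $W$ is not a hyperbolic plane. Then*
$$\overline{M(X_{\mathbb Z})}=\mathbb R^s\quad\Longleftrightarrow\quad W\text{ is admissible and }\mathcal S=\mathbb Q\cdot Q .$$
*The same holds for the set of primitive points of $X_{\mathbb Z}$, if that set is nonempty.*

There is no condition like $d>2s$. The form $Q|_W$ may be semidefinite, or even zero. The next result identifies the obstruction explicitly.

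**Corollary B.** *In the setting of Theorem A, assume that $W$ is admissible and that (S3) holds. Let $p$ be the least prime factor of $d$.*

1. *Density fails if and only if there are a number field $K\neq\mathbb Q$, a real embedding $\sigma$ of $K$, a $K$-vector space structure on $\mathbb Q^d$, and a $K$-quadratic form $q$ on this space, such that*
$$Q=\operatorname{Tr}_{K/\mathbb Q}q,\qquad W\subset V_\sigma:=\{x\in\mathbb R^d:\theta x=\sigma(\theta)x\text{ for all }\theta\in K\}.$$
2. *Density holds if $d-s>d/p$. In particular, it always holds if $d$ is prime.*
3. *Whenever $3\le d-s\le d/p$, there are non-dense examples satisfying all of Sargent's hypotheses except $d>2s$.*

Part 2 contains Sargent's theorem. Part 3 shows that $d>2s$ cannot simply be deleted. For example, take $d=6$, $s=3$ and
$$Q=x_1^2+x_2^2-x_3^2+2(y_1^2+y_2^2-y_3^2),\qquad L_i=x_i-\sqrt2\,y_i .$$
Then $Q|_W$ has signature $(2,1)$ and (S3) holds, but $L_1^2+L_2^2-L_3^2\in a+2\sqrt2\,\mathbb Z$ on $X_{\mathbb Z}$.

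The one case excluded from Theorem A has to be excluded. Call a plane *generic* if it lies in no proper subvariety of the Grassmannian $\mathrm{Gr}(2,d)$ defined over $\mathbb Q$. Generic planes satisfy (S3) and $\mathcal S=\mathbb Q\cdot Q$ (see §6). Note that density depends on $M$ only through $W$.

**Theorem C.** *Let $Q$ be rational and indefinite, and suppose that $X_{\mathbb Z}$ contains a nonzero point. Then $M(X_{\mathbb Z})$ is dense for almost every hyperbolic plane $W$. However, the generic hyperbolic planes for which it is not dense form a set of full Hausdorff dimension $2(d-2)$.*

Thus polynomial equations over $\mathbb Q$ cannot decide density for hyperbolic planes. For $d=3$, Theorem C gives counterexamples satisfying all of Sargent's hypotheses except the rank condition.

The method also applies when the value of $Q$ is allowed to vary.

**Theorem D.** *Let $Q$ be any nondegenerate real form, let $s\ge0$, and suppose that $W$ is not a hyperbolic plane. Then $(Q,M)(\mathbb Z^d)$ is dense in $\mathbb R^{s+1}$ if and only if $W$ is admissible and $\mathcal S=0$. In that case the primitive vectors already give a dense set.*

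Several cases of Theorem D are known. The case $s=0$ is Margulis's theorem [M]. The case $s=1$, $d=3$ is due to Dani and Margulis [DM], and Dani [D] showed that it fails for hyperbolic planes. Gorodnik [G] treated $s=1$, $d\ge4$ with $Q|_W$ indefinite, and suggested that indefiniteness could be weakened. Theorem D gives the optimal weakening. Sufficient conditions for several linear forms appear in [S3]. I claim no priority for the cases covered in these papers.

As in [G, S1], we use Ratner's theorem and automorphisms of $\mathbb C$. As in [G], we do not need the relevant orbit to be dense in the homogeneous space. The new ingredient is Theorem 3.1, which makes it unnecessary to identify the orbit closure.

## 2. Necessity in Theorems A and D

Suppose that $\lambda Q+\psi\circ M$ is rational. Then there is an integer $m\geq 1$ with
$$\lambda Q(x)+\psi(Mx)\in m^{-1}\mathbb Z\qquad(x\in\mathbb Z^d).$$
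The preimage of $m^{-1}\mathbb Z$ under a nonconstant real polynomial is a proper closed set. So $\mathcal S\ne0$ prevents density in Theorem D. If $Q$ is rational and the form is not in $\mathbb Q\cdot Q$, then $\psi\neq0$. Putting $Q(x)=a$ shows that density fails in Theorem A.

Now suppose that $W$ is definite or an isotropic line. It suffices to find an open ball $U\subset\mathbb R^s$ such that $\{x:Mx\in U,\ |Q(x)|\le T\}$ is bounded for every $T$, since such a set contains only finitely many integer points.

If $W$ is definite, any ball works, because $\mathbb R^d=W\oplus W^\perp$.

If $W=\mathbb Rw$ with $Q(w)=0$, let $\iota$ be a linear section of $M$. Then
$$Q(\iota b+tw)=Q(\iota b)+2t\langle \iota b,w\rangle .$$
The linear form $b\mapsto\langle\iota b,w\rangle$ is nonzero because $Q$ is nondegenerate. Take a ball on which it is bounded away from zero. ∎

## 3. Invariants of nilpotent operators of rank two

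**Theorem 3.1.** *Let $\mathcal N$ be a set of nilpotent endomorphisms of rank two of a finite-dimensional complex vector space $V$. Let $\mathbf F$ be the group generated by all $e^{tN}$ with $t\in\mathbb C$ and $N\in\mathcal N$. If $\mathbf F$ fixes no nonzero linear form, then the algebra $A=\mathbb C[V]^{\mathbf F}$ is generated by quadratic forms.*

The group need not be reductive. Rank two cannot be replaced by rank three, as the discriminant of binary cubics shows.

Write $A_n$ for the part of $A$ of degree $n$, and $\partial_w$ for differentiation along $w\in V$. For $N\in\mathcal N$ put $D_Nf(x)=df_x(Nx)$, so that $A=\bigcap_N\ker D_N$.

For $f\ne0$, let $\deg_Nf$ be the degree in $t$ of $f(e^{tN}x)$. This degree is additive on products. It is zero exactly when $D_Nf=0$, and otherwise $D_N$ lowers it by one. In particular,
$$\text{every factor of a nonzero element of }\ker D_N\text{ lies in }\ker D_N.\tag{1}$$
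Since $\partial_wD_N=D_N\partial_w+\partial_{Nw}$, we also have
$$D_N\partial_w\varphi=-\partial_{Nw}\varphi\qquad(\varphi\in A).\tag{2}$$

**Lemma 3.2.** *If $\varphi\in A$, $N\in\mathcal N$ and $w\in\operatorname{im}N$, then $\partial_w\varphi$ is the product of an element of $A$ and a linear form.*

*Proof.* Let $P=\operatorname{im}N$, and let $\Lambda\subset V^*$ be the annihilator of $\ker N$. Write $Nx=\ell_2(x)w_1-\ell_1(x)w_2$, where $w_1,w_2$ is a basis of $P$ and $\ell_1,\ell_2$ is a basis of $\Lambda$.

The equation $D_N\varphi=0$ reads $\ell_2\,\partial_{w_1}\varphi=\ell_1\,\partial_{w_2}\varphi$. By unique factorization, there is a polynomial $\lambda$ with
$$\partial_{w_i}\varphi=\lambda\ell_i\qquad(i=1,2).$$
We must show that $\lambda\in A$, and we may assume $\lambda\ne0$.

As $N$ is nilpotent, there is a nonzero $w_0\in P\cap\ker N$. By (2), $D_N\partial_{w_0}\varphi=0$. So (1) gives
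$$D_N\lambda=0.\tag{3}$$

Let $N'\in\mathcal N$, and define $P',\Lambda',\lambda'$ in the same way. Write $D'=D_{N'}$ and $\deg'=\deg_{N'}$. By (3) applied to $N'$, we have $D'\lambda'=0$. Suppose, for a contradiction, that $\nu:=D'\lambda\neq0$.

By (1), $D'$ is injective on $\lambda\Lambda=\{\partial_w\varphi:w\in P\}$. By (2), $N'$ is therefore injective on $P$. In particular,
$$N'w_0\ne0.\tag{4}$$
It also follows that $N'P=P'$, and that $D'$ maps $\lambda\Lambda$ bijectively onto $\lambda'\Lambda'$. So $\lambda'\ne0$.

The operator $D'$ is nilpotent on $V^*$ and maps $V^*$ into $\Lambda'$. Choose a basis $m_1,m_2$ of $\Lambda'$ with
$$D'm_1=0,\qquad D'm_2=\epsilon m_1,\qquad\epsilon\in\{0,1\}.$$
Let $u_1,u_2$ be the basis of $\Lambda$ defined by $D'(\lambda u_i)=\lambda'm_i$. Then
$$\deg'\lambda+\deg'u_i=1+\deg'm_i .$$
Since $\deg'\lambda\geq1$, this forces $\deg'\lambda=1$, $\deg'u_1=0$ and $\deg'u_2=\epsilon$. Hence $D'\nu=0$ and
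$$\nu u_1=\lambda'm_1,\qquad \nu u_2+\lambda D'u_2=\lambda'm_2.\tag{5}$$

We will show that $m_1(w_0)=m_2(w_0)=0$, which contradicts (4). Note that $u_1(w_0)=u_2(w_0)=0$, because $w_0\in\ker N$.

*Case $\epsilon=0$.* Here $D'u_2=0$, so (5) gives $u_1m_2=u_2m_1$. Thus each $m_i$ is a scalar multiple of $u_i$, and vanishes at $w_0$.

*Case $\epsilon=1$.* Here $D'u_2$ is a nonzero element of $\Lambda'\cap\ker D'$, so $D'u_2=cm_1$ with $c\ne0$. Applying $D'$ to the second equation in (5) gives $\lambda'=2c\nu$. So (5) becomes
$$u_1=2cm_1,\qquad c\lambda m_1=\nu\mu,\quad\text{where }\mu=2cm_2-u_2 .$$
The first equation gives $m_1(w_0)=0$.

Since $D'\mu=cm_1\ne0$, the linear form $\mu$ is not a multiple of $m_1$. Hence $\mu$ divides $\lambda$. By (1) and (3), $D_N\mu=0$, which says that $\mu$ vanishes on $P$. Thus $\mu(w_0)=0$, and so $m_2(w_0)=0$.

This contradiction shows that $D_{N'}\lambda=0$ for all $N'\in\mathcal N$. ∎

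From now on assume $A_1=0$. Equivalently,
$$\sum_{N\in\mathcal N}\operatorname{im}N=V.\tag{6}$$

**Lemma 3.3.** *The multiplication map $A\otimes V^*\to\mathbb C[V]$ is injective.*

*Proof.* Let $R\subset\operatorname{End}V$ be the unital associative algebra generated by $\mathcal N$, and let $J$ be its Jacobson radical. Write $V/JV=\bigoplus_E E^{m_E}$, where $E$ runs over the simple $R$-modules.

Suppose $m_E>0$. By (6), some $N\in\mathcal N$ acts nontrivially on $E$. As $N$ is nilpotent, $\dim E\ge2$. As $N$ has rank at most two on $V/JV$, we have $m_E\le2$. Thus $m_E\le\dim E$.

It follows that $V/JV$ is a quotient of $R/J\cong\bigoplus_E E^{\dim E}$. By Nakayama's lemma, $Rx=V$ for some $x$, and hence for all $x$ in a nonempty Zariski open set. For such $x$ the orbit $\mathbf Fx$ spans $V$, since its span is an $R$-module.

Now suppose that $\sum_i a_ix_i=0$, where $a_i\in A$ and the $x_i$ are coordinates on $V$. Fix $v$ with $Rv=V$. The linear form $\sum_i a_i(v)x_i$ vanishes on $\mathbf Fv$, so every $a_i(v)$ is zero. Such $v$ are Zariski dense, so every $a_i$ is zero. ∎

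*Proof of Theorem 3.1.* Let $\varphi\in A_n$ with $n\ge2$, and let $a_1,\dots,a_r$ be a basis of $A_{n-2}$. By (6) and Lemma 3.2, every partial derivative of $\varphi$ lies in $A_{n-2}V^*$. So there are bilinear forms $B_k$ with
$$d\varphi_x(w)=\sum_k a_k(x)B_k(x,w).$$
By Lemma 3.3 the $B_k$ are unique. Since $d\varphi_{gx}(gw)=d\varphi_x(w)$ for $g\in\mathbf F$, each $B_k$ is $\mathbf F$-invariant. Euler's identity gives
$$n\varphi(x)=\sum_k a_k(x)B_k(x,x).$$
Hence $A_n=A_{n-2}A_2$, and the theorem follows by induction. ∎

## 4. The group attached to $(Q,M)$

In this section $Q$ is any nondegenerate real form and $W$ is admissible.

Write a real quadratic form as $\langle Sx,x\rangle$ with $S$ self-adjoint for $Q$. It factors through $M$ exactly when $SW=0$. So, for any $W$,
$$\langle Sx,x\rangle=\lambda Q(x)+\psi(Mx)\text{ for some }\psi\quad\Longleftrightarrow\quad Sw=\lambda w\text{ for all }w\in W.\tag{7}$$

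For each basis $v,w$ of a degenerate plane in $W$, put
$$N_{v,w}x=\langle v,x\rangle w-\langle w,x\rangle v .$$
This operator is skew for $Q$, has rank two, and has image in $W$. Changing the basis of the plane multiplies it by a scalar. Choosing $w$ in the radical of the plane shows that $N_{v,w}^3=0$.

Let $\mathcal N_0$ be the set of these operators. Let $H\subset \mathrm{SL}_d(\mathbb R)$ be generated by the $e^{tN}$ with $t\in\mathbb R$ and $N\in\mathcal N_0$. Then $H$ preserves $Q$ and $M$.

**Lemma 4.1.** *The rational $H$-invariant quadratic forms are exactly the elements of $\mathcal S$.*

*Proof.* Elements of $\mathcal S$ are clearly invariant. Conversely, let $\langle Sx,x\rangle$ be invariant. Differentiating along $N_{v,w}$ gives
$$\langle v,x\rangle\langle Sw,x\rangle=\langle w,x\rangle\langle Sv,x\rangle .$$
By unique factorization, $S$ acts as a scalar on each degenerate plane in $W$. By (7), it suffices to show that $S$ acts as a scalar on $W$.

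If $Q|_W$ has a nonzero radical vector $w$, then every plane in $W$ through $w$ is degenerate, and we are done.

Otherwise $\dim W\ge3$, and every nonzero isotropic vector of $W$ lies in a degenerate plane. So it is an eigenvector of $S$. Fix one such vector $w$. By self-adjointness, every isotropic vector of $W$ not orthogonal to $w$ has the same eigenvalue as $w$. These vectors, together with $w$, span $W$: any $v\in W$ with $\langle v,w\rangle\ne0$ becomes isotropic after adding a multiple of $w$. ∎

Put
$$\mathcal N=\{\sigma(N):N\in\mathcal N_0,\ \sigma\in\operatorname{Aut}\mathbb C\},$$
where $\sigma$ acts on matrix entries. Every element of $\mathcal N$ is nilpotent of rank two. Define $\mathbf F\subset\mathrm{SL}_d(\mathbb C)$ and $A$ as in Theorem 3.1.

The group $\mathbf F$ is generated by connected unipotent algebraic groups. So it is a connected algebraic group with no nontrivial characters.

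Subspaces and subvarieties stable under $\operatorname{Aut}\mathbb C$ are defined over $\mathbb Q$. Hence $\mathbf F$ and every $A_n$ are defined over $\mathbb Q$. By construction, $\mathbf F$ is the smallest algebraic $\mathbb Q$-group containing $H$. If $Q$ is rational, then $\mathbf F\subset\mathrm{SO}(Q)$.

Let $\mathfrak f$ be the Lie algebra of $\mathbf F$, and let $F$ be the identity component of the Lie group $\mathbf F(\mathbb R)$.

**Lemma 4.2.** *If $\mathcal S=0$, then $A=\mathbb C$. If $Q$ is rational and $\mathcal S=\mathbb Q\cdot Q$, then $A=\mathbb C[Q]$.*

*Proof.* A rational polynomial is $\mathbf F$-invariant if and only if it is $H$-invariant. So $A_2=\mathcal S\otimes\mathbb C$ by Lemma 4.1. In both cases $A_2$ contains no nonzero square of a linear form, so $A_1=0$. Apply Theorem 3.1. ∎

The dynamical input is Ratner's orbit closure theorem [R], together with Shah's identification of the orbit closure [Sh, Proposition 3.2]. It is used in the same form in [G].

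> Let $H\subset\mathrm{SL}_d(\mathbb R)$ be generated by unipotent one-parameter subgroups, and let $\mathbf F$ be the smallest algebraic $\mathbb Q$-group containing $H$. Then the closure of $H\,\mathrm{SL}_d(\mathbb Z)$ is $\mathbf F(\mathbb R)^\circ\,\mathrm{SL}_d(\mathbb Z)$.

**Lemma 4.3.** *Let $Y$ be the set of primitive vectors of $\mathbb Z^d$. Alternatively, if $Q$ is rational, let $Y$ be $X_{\mathbb Z}$ or the set of its primitive points. Then*
$$(Q,M)(FY)\subset\overline{(Q,M)(Y)} .$$

*Proof.* Let $f\in F$ and $x\in Y$. Choose $h_j\in H$ and $\gamma_j\in\mathrm{SL}_d(\mathbb Z)$ with $h_j\gamma_j\to f$. Then
$$(Q,M)(\gamma_jx)=(Q,M)(h_j\gamma_jx)\to(Q,M)(fx).$$
Each $\gamma_j$ preserves primitivity. In the rational case, $Q(\gamma_jx)\to Q(fx)=a$ and $Q(\mathbb Z^d)$ is discrete, so $Q(\gamma_jx)=a$ for large $j$. In every case $\gamma_jx\in Y$ for large $j$. ∎

Finally, let $0\ne w\in W$ be isotropic. If $\langle x,w\rangle\neq0$, then $Q$ takes every real value on the line $x+\mathbb Rw$, while $M$ is constant on it. Such $x$ are dense in $\mathbb R^d$. Therefore
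$$M(\{Q=t\})\text{ is dense in }\mathbb R^s\text{ for every }t\in\mathbb R.\tag{8}$$

## 5. Sufficiency in Theorems A and D

By Lemma 4.3 and (8), it is enough to prove that $FY$ is dense in $\mathbb R^d$ for Theorem D, and dense in $X_{\mathbb R}$ for Theorem A.

We use three standard facts. For the first two see [PV, §2.3 and §3].

* **(F1)** (Rosenlicht.) For an algebraic group acting on an irreducible variety, the least codimension of an orbit equals the transcendence degree of the field of invariant rational functions.
* **(F2)** Let a connected algebraic group without nontrivial characters act on an affine variety whose coordinate ring is factorial with unit group $\mathbb C^*$. Then every invariant irreducible hypersurface is defined by an invariant function, and every invariant rational function is a quotient of invariant regular functions.
* **(F3)** The real points of a complex variety of dimension $k$ have real dimension at most $k$. Removing a real algebraic subset of codimension at least two from a connected component of a smooth real variety leaves a connected dense set.

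### Proof of Theorem D

Here $A=\mathbb C$. By (F1) and (F2), $\mathbf F$ has an open orbit in $\mathbb C^d$ whose complement $Z$ has codimension at least two.

Every $F$-orbit in $\mathbb R^d\setminus Z$ is open, and this set is connected by (F3). So it is a single dense $F$-orbit. It contains a primitive vector, because primitive vectors are Zariski dense. ∎

### Proof of Theorem A for $a\ne0$

Here $A=\mathbb C[Q]$. By (F1) and (F2), the largest dimension of an $\mathbf F$-orbit is $d-1$. So
$$Z=\{x\in\mathbb C^d:\dim\mathfrak fx<d-1\}$$
is a proper closed subset. It is stable under $\mathbf F$ and under scalars, and so is each of its irreducible components.

By (F2), a component of dimension $d-1$ is defined by a homogeneous element of $\mathbb C[Q]$. It is therefore $\{Q=0\}$, which misses $X_{\mathbb C}$. Every other component has dimension at most $d-2$, and is not contained in $X_{\mathbb C}$ because it contains $0$. Hence
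$$\dim(Z\cap X_{\mathbb C})\le d-3 .$$

Let $C$ be a connected component of the $(d-1)$-manifold $X_{\mathbb R}$. By (F3), $C\setminus Z$ is connected and dense in $C$. All $F$-orbits in it are open, so it is a single orbit.

The form $Q$ is indefinite, because $W$ is admissible. By the Borel density theorem, $\mathrm{SO}(Q)(\mathbb Z)$ is Zariski dense in $\mathrm{SO}(Q)$. The latter group is transitive on $X_{\mathbb C}$ by Witt's theorem. So $Y$ is Zariski dense in $X_{\mathbb C}$, and there is $x\in Y\setminus Z$.

The set $X_{\mathbb R}$ is either connected, or has two components interchanged by $-1$. Thus $Fx\cup F(-x)$ is dense in $X_{\mathbb R}$. ∎

### Proof of Theorem A for $a=0$

Again $A=\mathbb C[Q]$. The cone $X_{\mathbb C}$ is irreducible, since $d\ge3$.

**Claim.** *We have $x\in\mathfrak fx$ for all $x$ in a nonempty Zariski open subset $O$ of $X_{\mathbb C}$.*

*Case $d\ge5$.* The ring $B=\mathbb C[x_1,\dots,x_d]/(Q)$ is factorial by the Klein–Nagata theorem [H, Exercise II.6.5]. It is a graded domain, so its units are constants.

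The harmonic polynomials form an $\mathrm{O}(Q)$-stable complement to the ideal $(Q)$. So every $\mathbf F$-invariant in $B$ lifts to $A$, and hence $B^{\mathbf F}=\mathbb C$. By (F1) and (F2), $\mathbf F$ has an open orbit in $X_{\mathbb C}$. On this orbit, $\mathfrak fx=x^\perp\ni x$.

For the remaining cases, note that $\mathfrak f$ is generated by nilpotent elements and annihilates no nonzero linear form. Note also that a proper subalgebra of $\mathfrak{sl}_2$ generated by nilpotent elements is spanned by one nilpotent element.

*Case $d=3$.* Since $\mathfrak{so}_3\cong\mathfrak{sl}_2$, these remarks give $\mathfrak f=\mathfrak{so}_3$. So $\mathfrak fx=x^\perp\ni x$ for nonzero $x\in X_{\mathbb C}$.

*Case $d=4$.* Identify $\mathbb C^4$ with $\mathbb C^2\otimes\mathbb C^2$, so that $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and $X_{\mathbb C}$ is the set of pure tensors. It suffices to show that $\mathfrak f$ contains one of the two factors. Consider the two projections of $\mathfrak f$.

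* If neither is onto, then $\mathfrak f$ annihilates a nonzero linear form $\ell_1\otimes\ell_2$. This is impossible.
* If exactly one is onto, then $[\mathfrak f,\mathfrak f]$ is that factor.
* If both are onto, then $\mathfrak f$ is all of $\mathfrak{so}_4$ or the graph of an automorphism of $\mathfrak{sl}_2$. Such an automorphism is inner, so its graph annihilates a nonzero linear form on $\mathbb C^2\otimes\mathbb C^2$. Hence $\mathfrak f=\mathfrak{so}_4$.

This proves the claim.

Replacing $O$ by the union of its dilates, we may assume it is stable under nonzero scalars. Let $0\ne x\in Y\cap O$. There is $\xi\in\mathfrak f$ with $\xi x=x$, and we may replace $\xi$ by its real part. Then $e^{t\xi}x=e^tx$, so $Fx\cup F(-x)$ contains $\mathbb Rx\setminus\{0\}$.

Thus $\overline{FY}$ contains every rational isotropic line that meets $O$. The projective quadric has a rational point, so by stereographic projection the union of the rational isotropic lines is dense in $X_{\mathbb R}$. By (F3), $O\cap X_{\mathbb R}$ is open and dense in $X_{\mathbb R}$. Hence $\overline{FY}=X_{\mathbb R}$. ∎

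## 6. Proof of Corollary B

By (7), $\mathcal S$ is identified with the space $K$ of rational self-adjoint operators that act on $W$ as a real scalar.

A nonscalar rational operator does not preserve every plane, so the planes it preserves form a proper $\mathbb Q$-subvariety of $\mathrm{Gr}(2,d)$. The same is true of the planes in a given rational hyperplane. This justifies the remark on generic planes in §1.

**Part 1.** Condition (S3) says that $W$ lies in no proper rational subspace. Let $\widetilde K$ be the algebra of all rational operators $S$ that act on $W$ as a real scalar $\sigma(S)$. If $\sigma(S)=0$, then the rational subspace $\ker S$ contains $W$, so $S=0$. Thus $\sigma$ embeds the finite-dimensional $\mathbb Q$-algebra $\widetilde K$ in $\mathbb R$.

In particular $\widetilde K$ is commutative. Its self-adjoint elements therefore form a subalgebra, so $K$ is a number field. It acts on $\mathbb Q^d$, and $W\subset V_\sigma$.

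For $x,y\in\mathbb Q^d$, define $b(x,y)\in K$ by
$$\operatorname{Tr}_{K/\mathbb Q}\big(\theta\, b(x,y)\big)=\langle\theta x,y\rangle\qquad(\theta\in K).$$
Then $b$ is symmetric and $K$-bilinear, and $Q(x)=\operatorname{Tr}_{K/\mathbb Q}b(x,x)$. If density fails, then $K\ne\mathbb Q$ by Theorem A.

Conversely, suppose we are given data as in part 1. Any $\theta\in K\setminus\mathbb Q$ is a nonscalar rational self-adjoint operator that acts as a scalar on $W$. So $\mathcal S\ne\mathbb Q\cdot Q$, and density fails.

**Part 2.** If density fails, put $k=[K:\mathbb Q]\ge2$. Then $k$ divides $d$, and
$$d-s\le\dim V_\sigma=d/k\le d/p .$$
If $d$ is prime this is impossible, since $d-s=\dim W\ge2$.

**Part 3.** Take $K=\mathbb Q(2^{1/p})$ with a real embedding $\sigma$. Put $n=d/p$ and
$$q=x_1^2+\dots+x_{n-1}^2-x_n^2\ \text{ on }K^n,\qquad Q=\operatorname{Tr}_{K/\mathbb Q}q,\qquad a=0 .$$
Then $X_{\mathbb Z}$ is infinite, and $Q|_{V_\sigma}$ has signature $(n-1,1)$. No nonzero rational linear form vanishes on $V_\sigma$, because the Galois conjugates of $V_\sigma\otimes\mathbb C$ span $\mathbb C^d$.

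The nondegenerate indefinite subspaces of $V_\sigma$ of dimension $d-s$ form a nonempty open set in the Grassmannian of $V_\sigma$. By Baire's theorem, one of them lies in no rational hyperplane. Take it as $W$ and apply part 1. ∎

## 7. Hyperbolic planes: proof of Theorem C

### Almost every plane

Let $G=\mathrm{SO}(Q)(\mathbb R)^\circ$. Then $\Gamma=G\cap\mathrm{SL}_d(\mathbb Z)$ is a lattice in $G$. Fix a hyperbolic plane $W_0$. Let $g_t$ act by $e^{\pm t}$ on its two isotropic lines, and trivially on $W_0^\perp$.

The group $\{g_t\}$ has unbounded image in every simple factor of $G$. In signature $(2,2)$, the only non-simple case, this follows from its eigenvalues $e^t,1,1,e^{-t}$. By Moore's ergodicity theorem [Mo], $\{g_t\}$ acts ergodically on $G/\Gamma$. So $\{g^{-1}g_tg\}\Gamma$ is dense in $G$ for almost every $g$.

The group $\{g^{-1}g_tg\}$ preserves any $M$ with kernel $g^{-1}W_0$. So for almost every $g$,
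$$\overline{M(X_{\mathbb Z})}\supset M(GX_{\mathbb Z})\supset M(X_{\mathbb R}\setminus\{0\}).$$
The second inclusion holds because $\pm G$ is transitive on $X_{\mathbb R}\setminus\{0\}$. The last set is dense by (8), whose proof used only an isotropic vector in $W$.

The hyperbolic planes form finitely many open $G$-orbits. This proves the first assertion.

### Badly approximable isotropic lines

Rescale $Q$ and $a$ so that $Q(\mathbb Z^d)\subset\mathbb Z$. Put $n=d-2$, and choose real linear coordinates $x=(\alpha,y,\beta)\in\mathbb R\times\mathbb R^n\times\mathbb R$ in which
$$Q=2\alpha\beta+q(y),$$
with $q$ nondegenerate. Use the maximum norm on $\mathbb R^n$, and fix $\kappa\ge1$ with $|q(y)|\le\kappa|y|^2$.

For $z\in\mathbb R^n$ put
$$w(z)=(1,z,-q(z)/2),\qquad y_z(x)=y-\alpha z,\qquad\beta_z(x)=\langle x,w(z)\rangle .$$
The vector $w(z)$ is isotropic. The functions $(\alpha,y_z,\beta_z)$ are linear coordinates, and $Q=2\alpha\beta_z+q(y_z)$.

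If $\alpha>0$, put $\zeta(x)=y/\alpha$. When $Q(x)=Q(x')=e$ and $\alpha,\alpha'>0$, eliminating $\beta$ and $\beta'$ gives
$$Q(x-x')=\alpha\alpha'\,q\big(\zeta(x)-\zeta(x')\big)-e\,\frac{(\alpha-\alpha')^2}{\alpha\alpha'}.\tag{9}$$

Let $\mathcal B$ be the set of $z\in\mathbb R^n$ for which there are $c,\tau>0$ such that $|y_z(x)|\ge c$ for all $x\in X_{\mathbb Z}$ with $|\alpha(x)|\ge\tau$.

**Lemma 7.1.** *The set $\mathcal B$ contains compact sets of Hausdorff dimension arbitrarily close to $n$.*

Closely related results on bad approximation appear in [T, FKMS, KS]. The treatment of type (i) below is the simplex lemma for quadrics of [KS]. We give a direct proof of the statement we need.

*Proof.* Choose the following constants, in this order.

* $h\in(0,1]$ such that, for all $z\in[0,1]^n$, no nonzero $x\in\mathbb Z^d$ has $\max(|\alpha|,|y_z|,|\beta_z|)\le h$.
* $\tau=(|a|+1)/h$, and $\delta>0$ with $|a|\delta^2<1/2$.
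* A large integer $R\ge5$.
* $\varepsilon\in(0,h]$ with $16\kappa R^2\varepsilon^2<1/2$.

Put $T_k=hR^k$ and $\rho_k=\varepsilon/T_k$.

Start with the cube $[0,\rho_0]^n$ at level $0$. Divide each retained cube $C$ of level $k$ into $R^n$ closed cubes of side $\rho_{k+1}$. Discard those at distance at most $\rho_{k+1}$ from a point $\zeta(x)$, where $x\in\mathbb Z^d$ is of one of the following types:

* **(i)** $Q(x)=0$ and $T_k\le\alpha<T_{k+1}$;
* **(ii)** $Q(x)=a$, $T_{k-3}\le\alpha<T_{k-2}$ and $\alpha\ge\tau$.

Call $x$ *relevant* if it causes a subcube of $C$ to be discarded. Fix $z\in C$. Every relevant $x$ satisfies $|\zeta(x)-z|\le2\rho_k$. The type (i) deletions at earlier levels give
$$|y_z(v)|>\varepsilon/R\quad\text{whenever }v\in\mathbb Z^d,\ Q(v)=0,\ h\le\alpha(v)<T_k.\tag{10}$$

*Type (i).* For two relevant points, (9) gives $|Q(x-x')|\le16\kappa R^2\varepsilon^2<1$. So $Q(x-x')=0$, and hence $q(\zeta(x)-\zeta(x'))=0$.

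By polarization, these differences span a totally isotropic subspace for $q$, which is a proper subspace of $\mathbb R^n$. So the points $\zeta(x)$ lie in one affine hyperplane. They cause $O_n(R^{n-1})$ deletions.

*Type (ii).* A relevant point satisfies
$$|y_z(x)|\le\frac{2\varepsilon}{R^2},\qquad|\beta_z(x)|=\frac{|a-q(y_z(x))|}{2\alpha}\le\frac h2 .$$
Suppose that $x,x'$ are relevant and $\alpha'\le\alpha\le(1+\delta)\alpha'$. Put $v=x-x'$. By (9),
$$|Q(v)|\le16\kappa\varepsilon^2R^{-4}+|a|\delta^2<1,$$
so $Q(v)=0$. Moreover $0\le\alpha(v)<T_k$ and $|y_z(v)|\le4\varepsilon/R^2<\varepsilon/R$. By (10), $\alpha(v)<h$. Since also $|y_z(v)|\le h$ and $|\beta_z(v)|\le h$, we conclude that $v=0$.

So there are at most $1+\log R/\log(1+\delta)$ relevant points of type (ii). Each causes at most $4^n$ deletions.

For large $R$, at least $R^n/2$ subcubes of every retained cube therefore survive. By the mass distribution principle [F, Chapter 4], the limit set has Hausdorff dimension at least $n-\log2/\log R$.

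Let $z$ be in the limit set, and let $x\in X_{\mathbb Z}$ have $\alpha\ge\tau$. Then $T_{k-3}\le\alpha<T_{k-2}$ for some $k\ge3$, and so
$$|y_z(x)|\ge T_{k-3}\,\rho_{k+1}=\varepsilon R^{-4}.$$
Replacing $x$ by $-x$ handles $\alpha\le-\tau$. Thus $z\in\mathcal B$. ∎

### Non-dense planes

Let $z,z'\in\mathcal B$ with $q(z-z')\neq0$. Then $\langle w(z),w(z')\rangle=-q(z-z')/2\ne0$. So $w(z)$ and $w(z')$ span a hyperbolic plane $W$. Let $M$ have kernel $W$.

Suppose that there are distinct points $x_j\in X_{\mathbb Z}$ with $Mx_j\to0$. Write
$$x_j=t_jw(z)+t_j'w(z')+b_j,\qquad b_j\in W^\perp .$$
Then $b_j\to0$. The equation $Q(x_j)=a$ shows that $t_jt_j'$ is bounded. The $x_j$ tend to infinity. So, after passing to a subsequence and possibly interchanging $z$ and $z'$, we have $|t_j|\to\infty$ and $t'_j\to0$.

Then $|\alpha(x_j)|\to\infty$ and $y_z(x_j)\to0$, contradicting $z\in\mathcal B$. Hence some neighbourhood of $0$ contains only finitely many points of $M(X_{\mathbb Z})$, and density fails.

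By Lemma 7.1 and the product inequality for Hausdorff dimension [F, Chapter 7], $\mathcal B\times\mathcal B$ has dimension $2n$. The map $(z,z')\mapsto W$ is a local diffeomorphism from $\{q(z-z')\ne0\}$ to $\mathrm{Gr}(2,d)$, because the two isotropic lines of a hyperbolic plane depend smoothly on the plane.

The set $\{q(z-z')=0\}$ has dimension at most $2n-1$. So does the set of non-generic planes, which is a countable union of proper subvarieties. Removing both leaves a set of generic hyperbolic planes of dimension $2n=2(d-2)$ for which density fails. ∎
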